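\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Heat equation and inversion symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubrovin's inversion symmetry of Frobenius manifolds is the action of one particular element of the Givental group. Dunin-Barkowski, Shadrin, and Spitz proved this by evaluating a sum over graphs. We give a short proof that uses no graphs and no comparison of Taylor coefficients. The operator in question is a shift followed by a heat flow in one variable. The dilaton equation turns the shift into a rescaling, and the string equation shows that the heat flow is applied to a Gaussian.
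\end{abstract}

\maketitle

\section{Introduction}

Frobenius manifolds are the geometric form of the WDVV equations, and they encode the genus zero part of cohomological field theories~\cite{Dub96,Man99}. There are two rather different ways to produce a new Frobenius manifold from a given one. The Givental group~\cite{Giv01,Giv04} acts on partition functions by exponentials of differential operators in infinitely many variables. Dubrovin's \emph{inversion symmetry}~\cite[Appendix~B]{Dub96} is a birational change of the flat coordinates, accompanied by an explicit change of the potential.

Dunin-Barkowski, Shadrin, and Spitz~\cite[Theorem~3.1]{DSS13} discovered that the second construction is a special case of the first. To prove it, they rewrite the Givental action as a sum over graphs, determine which graphs contribute, sum these contributions with their automorphism factors, and match the result with the Taylor coefficients of the inverted potential.

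Several other papers study the same symmetry. Strachan~\cite{Str03} found its effect on the $G$-function. Liu, Xu, and Zhang~\cite{LXZ12} showed that it acts on the tau-functions of the principal hierarchy by a Legendre-type transformation in the direction of the unit; this is a genus zero relative of the heat flow that appears below. Basalaev~\cite{Bas18} extended the theorem of~\cite{DSS13} to an action of $SL(2,\mathbb{C})$, gave formulas for it in all genera, and related it to the operators of Milanov and Ruan~\cite{MR11} for simple elliptic singularities.

\subsection{Goals of the paper}
Our aim is a direct proof of the theorem of~\cite{DSS13} in its full generality, so we assume neither semi-simplicity nor homogeneity. We compute the transformed partition function on the small phase space in closed form, starting from the definition of the operator. The input consists of the string and dilaton equations, on which the original proof also relies, and the classical Gaussian solution of the heat equation. No theorem about the Givental action is needed, not even the fact that it preserves cohomological field theories.

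The separate ideas are well known. Every upper triangular Givental operator factors into a substitution and the exponential of a second order operator~\cite[Proposition~7.3]{Giv01}, although in our case this is just the statement that two operators commute. The reading of the dilaton equation as a homogeneity property can be found in~\cite{Giv04}. What we add is the observation that for the inversion symmetry each of the two factors can be evaluated in one step.

\subsection{Organization of the paper}
Section~\ref{sec:action} fixes the conventions and contains two elementary lemmas, one for each factor. Section~\ref{sec:inversion} states and proves the theorem. Section~\ref{sec:genera} records what the same computation gives in positive genus.

\section{Givental operator as a shift and a heat flow}\label{sec:action}

\subsection{Partition functions}
Let $n\geq 2$, and let $V$ be a complex vector space with basis $e_1,\dots,e_n$ and scalar product $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$. A cohomological field theory on $(V,\eta)$ with unit $e_1$ has a partition function $Z$, given by
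\[
\log Z=\sum_{2g-2+k>0}\frac{\hbar^{g-1}}{k!}\sum_{d_i,\mu_i}
\langle\tau_{d_1}(\mu_1)\cdots\tau_{d_k}(\mu_k)\rangle_g\,
t^{d_1,\mu_1}\cdots t^{d_k,\mu_k},
\]
where $d_i\geq 0$ and $1\leq\mu_i\leq n$. A correlator vanishes if $\sum d_i>3g-3+k$.

We set $\deg t^{d,\mu}=1$ and $\deg\hbar=2$. Let $\mathcal{A}$ be the ring of series $\sum_{m\geq0}f_m$, where $f_m$ is a homogeneous polynomial of degree $m$ in $\hbar^{\pm1}$ and the $t^{d,\mu}$. The terms of $\log Z$ have degree $2g-2+k\geq1$, and there are finitely many of each degree. Hence $Z\in\mathcal{A}$.

\begin{notation}
We write $x^\mu=t^{0,\mu}$. The restriction of $f\in\mathcal{A}$ to the small phase space, where $t^{d,\mu}=0$ for all $d>0$, is denoted by $f|_{\mathrm{sm}}$. We define $F_g$, $Q$ and $C$ by
\begin{gather*}
\log Z|_{\mathrm{sm}}=\sum_{g\geq0}\hbar^{g-1}F_g(x),\\
Q(x)=\frac12\sum_{\alpha=2}^{n-1}x^\alpha x^{n+1-\alpha},\qquad
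C(x)=\frac12(x^1)^2x^n+x^1Q(x).
\end{gather*}
\end{notation}

The series $F_0$ is the potential of a formal Frobenius manifold.

\subsection{String and dilaton equations}
We use two standard equations that hold in every cohomological field theory with unit~\cite{Wit91,Man99}. Put $\kappa=\langle\tau_0(1)\rangle_1$ and $\chi=\langle\tau_1(1)\rangle_1$. The values of these two constants play no role in the proof.

On the small phase space the \emph{string equation} says that the derivative of $\log Z|_{\mathrm{sm}}$ with respect to $x^1$ equals $\hbar^{-1}(x^1x^n+Q(x))+\kappa$. Equivalently,
\begin{equation}\label{eq:string}
\log Z|_{\mathrm{sm}}=\frac{C(x)}{\hbar}+\kappa x^1+\sum_{g\geq0}\hbar^{g-1}h_g(x),
\end{equation}
where the series $h_g$ do not depend on $x^1$. The \emph{dilaton equation} is
\begin{equation}\label{eq:dilaton}
\frac{\partial\log Z}{\partial t^{1,1}}=
\Bigl(\sum_{d,\mu}t^{d,\mu}\frac{\partial}{\partial t^{d,\mu}}
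+2\hbar\frac{\partial}{\partial\hbar}\Bigr)\log Z+\chi .
\end{equation}

\begin{remark}\label{rem:genus0}
In general a Frobenius manifold provides only the correlators of genus zero. If all the others are set to zero, then~\eqref{eq:string} and~\eqref{eq:dilaton} hold with $\kappa=\chi=0$. Everything below applies to this $Z$ as well, so the existence of an extension to higher genera is not required.
\end{remark}

\begin{lemma}\label{lem:shift}
Let $W(x,c)$ be the value of $\log Z$ at $t^{0,\mu}=x^\mu$, $t^{1,1}=c$, with all other $t^{d,\mu}$ equal to zero. Then
\[
W(x,c)=\sum_{g\geq0}\hbar^{g-1}(1-c)^{2-2g}F_g\Bigl(\frac{x}{1-c}\Bigr)-\chi\log(1-c).
\]
\end{lemma}

\begin{proof}
Let $W_m$ be the part of $W$ of degree $m$ in $x$ and $\hbar$, with $c$ not counted. Equation~\eqref{eq:dilaton} gives $(1-c)\,\partial_cW_m=mW_m+\delta_{m,0}\chi$. Therefore
\[
W_m(x,c)=(1-c)^{-m}W_m(x,0)-\delta_{m,0}\chi\log(1-c),
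\]
and it remains to sum over $m$.
\end{proof}

\subsection{Differential operators}
For an $\eta$-symmetric operator $r$ on $V$, the quantization of $rz$ is defined by
\[
(rz)^\wedge=-r^\mu_1\frac{\partial}{\partial t^{2,\mu}}
+\sum_{d\geq0}t^{d,\nu}r^\mu_\nu\frac{\partial}{\partial t^{d+1,\mu}}
-\frac{\hbar}{2}\,r^\mu_\rho\eta^{\rho\nu}\frac{\partial^2}{\partial t^{0,\mu}\partial t^{0,\nu}},
\]
with summation over repeated Greek indices~\cite{Giv01,Lee09}. Our signs are those of~\cite{DSS13}.

From now on $r$ is the matrix whose only non-zero entry is $r^1_n=1$, and $\hat R=\exp\bigl((rz)^\wedge\bigr)$. Then $(rz)^\wedge=A+B$, where
\[
A=\sum_{d\geq0}t^{d,n}\frac{\partial}{\partial t^{d+1,1}},\qquad
B=-\frac{\hbar}{2}\Bigl(\frac{\partial}{\partial x^1}\Bigr)^2 .
\]
Both operators preserve the grading and lower the degree in the variables $t^{0,1},t^{1,1},t^{2,1},\dots$. So $e^A$, $e^B$ and $\hat R$ act on $\mathcal{A}$ by sums that are finite in each degree.

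Since $A$ and $B$ commute, $\hat R=e^Be^A$. By Taylor's formula, $e^A$ is the shift $t^{d+1,1}\mapsto t^{d+1,1}+t^{d,n}$. On the small phase space the only one of these shifts that survives is the shift of $t^{1,1}$ by $x^n$. As $B$ commutes with the restriction to the small phase space, we obtain
\begin{equation}\label{eq:factor}
(\hat RZ)|_{\mathrm{sm}}=e^B\exp W(x,x^n).
\end{equation}

The action of $e^B$ on a Gaussian is classical. We include the verification in our formal setting.

\begin{lemma}\label{lem:heat}
Write $\xi=x^1$. Let $a,b\in\mathcal{A}$ be independent of $\xi$, with all terms of degree at least $1$ and at least $2$, respectively. Then
\[
e^B\exp\frac{a\xi^2+2b\xi}{2\hbar}
=(1+a)^{-1/2}\exp\frac{a\xi^2+2b\xi-b^2}{2\hbar(1+a)} .
\]
\end{lemma}

\begin{proof}
Consider
\[
G_s=(1+sa)^{-1/2}\exp\frac{a\xi^2+2b\xi-sb^2}{2\hbar(1+sa)} .
\]
By the assumption on degrees, each homogeneous component of $G_s$ is a polynomial in $s$. Differentiation gives
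\[
\frac{\partial G_s}{\partial s}
=-\Bigl(\frac{a}{2(1+sa)}+\frac{(a\xi+b)^2}{2\hbar(1+sa)^2}\Bigr)G_s
=BG_s .
\]
Taylor's formula in $s$ now yields $G_1=e^BG_0$.
\end{proof}

\section{Inversion transformation}\label{sec:inversion}

Consider a Frobenius manifold with flat coordinates $t^1,\dots,t^n$, metric $\eta$ and unit $\partial/\partial t^1$. As in~\cite{Dub96,DSS13}, we take its potential in the normal form
\[
F(t)=C(t)+H(t^2,\dots,t^n),
\]
which can always be reached by discarding terms of degree at most two. Note that $\frac12t_\sigma t^\sigma=t^1t^n+Q(t)$. The \emph{inversion transformation} keeps the matrix $\eta$ and replaces the coordinates and the potential by
\begin{gather*}
\hat t^1=\frac{t_\sigma t^\sigma}{2t^n},\qquad
\hat t^\alpha=\frac{t^\alpha}{t^n}\quad(1<\alpha<n),\qquad
\hat t^n=-\frac1{t^n},\\
\hat F(\hat t)=(t^n)^{-2}\Bigl(F(t)-\frac12t^1t_\sigma t^\sigma\Bigr).
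\end{gather*}
By the \emph{local expansion} of a potential at a point $p$ we mean its Taylor series in the displacement $x$ from $p$. As usual, the terms of degree at most two are omitted.

\begin{theorem}[Dunin-Barkowski, Shadrin, Spitz]\label{thm:main}
Let $F$ be analytic at $(0,\dots,0,1)$, and let $Z$ be the partition function of a cohomological field theory (or of its genus zero part, as in Remark~\ref{rem:genus0}) such that $F_0$ is the local expansion of $F$ at this point. Let
\[
\hat R=\exp\bigl((rz)^\wedge\bigr),\qquad
r=\begin{pmatrix}
0&\cdots&0&1\\
0&\cdots&0&0\\
\vdots&&\vdots&\vdots\\
0&\cdots&0&0
\end{pmatrix}.
\]
Then the genus zero part without descendants of $\log\hat RZ$, that is, the coefficient of $\hbar^{-1}$ in $\log(\hat RZ)|_{\mathrm{sm}}$, is the local expansion of $\hat F$ at $(0,\dots,0,-1)$.
\end{theorem}

\begin{proof}
Put $\lambda=1-x^n$. By~\eqref{eq:string} we have $F_0=C+h_0$. We show that both series in the statement are equal to
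\begin{equation}\label{eq:answer}
C(x)-\frac{Q(x)^2}{2\lambda}+\lambda^2h_0\Bigl(\frac{x}{\lambda}\Bigr).
\end{equation}

We begin with the inversion. For $\hat t=(x^1,\dots,x^{n-1},x^n-1)$ the old coordinates are
\begin{equation}\label{eq:coords}
t^1=x^1-\frac{Q(x)}{\lambda},\quad
t^\alpha=\frac{x^\alpha}{\lambda}\ \ (1<\alpha<n),\quad
t^n=\frac1\lambda=1+\frac{x^n}{\lambda}.
\end{equation}
Since $F_0$ is the local expansion of $F$, we have $H(x^2,\dots,x^{n-1},1+x^n)=h_0(x)+P(x)$ for a polynomial $P$ of degree at most two. Also $F-\frac12t^1t_\sigma t^\sigma=H-\frac12(t^1)^2t^n$. Hence
\[
\hat F=-\frac{\lambda}{2}\Bigl(x^1-\frac{Q(x)}{\lambda}\Bigr)^2
+\lambda^2h_0\Bigl(\frac{x}{\lambda}\Bigr)+\lambda^2P\Bigl(\frac{x}{\lambda}\Bigr).
\]
The first summand equals $C(x)-Q(x)^2/(2\lambda)-\frac12(x^1)^2$, and the last one is a polynomial of degree at most two. So the local expansion of $\hat F$ is~\eqref{eq:answer}.

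We turn to the Givental action. Lemma~\ref{lem:shift} with $c=x^n$ and Equation~\eqref{eq:string} give
\[
W(x,x^n)=\frac{C(x)+\hbar\kappa x^1}{\hbar\lambda}+U,
\]
where
\[
U=\sum_{g\geq0}\hbar^{g-1}\lambda^{2-2g}h_g\Bigl(\frac{x}{\lambda}\Bigr)-\chi\log\lambda .
\]
The series $U$ does not depend on $x^1$, so the factor $e^U$ passes through $e^B$ in~\eqref{eq:factor}. The remaining factor is the Gaussian of Lemma~\ref{lem:heat} with
\[
a=\frac{x^n}{\lambda},\qquad b=\frac{Q(x)+\hbar\kappa}{\lambda},\qquad 1+a=\frac1\lambda .
\]
Therefore
\begin{equation}\label{eq:all}
\log(\hat RZ)|_{\mathrm{sm}}
=\frac{C(x)}{\hbar}+\kappa x^1-\frac{(Q(x)+\hbar\kappa)^2}{2\hbar\lambda}
+\frac12\log\lambda+U .
\end{equation}
The coefficient of $\hbar^{-1}$ is~\eqref{eq:answer}.
\end{proof}

\begin{remark}
For $n=2$ we have $Q=0$. If $h_0=\sum_{k\geq3}\sigma_k(x^2)^k/k!$, then~\eqref{eq:answer} multiplies the $k$th term by $(1-x^2)^{2-k}$. In particular, $\sigma_5$ is replaced by $\sigma_5+10\sigma_4+20\sigma_3$, which is the value obtained from graphs in the example of~\cite[Section~2]{DSS13}.
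\end{remark}

\section{Implications for higher genera}\label{sec:genera}

Equation~\eqref{eq:all} also contains the potentials of positive genus. Let $Z$ come from a cohomological field theory defined in all genera, so that $\chi=n/24$, and let $\tilde F_g$ be the coefficient of $\hbar^{g-1}$ in~\eqref{eq:all}. With $t$ given by~\eqref{eq:coords} and $y=(t^1,\dots,t^{n-1},t^n-1)$, we read off
\begin{align*}
\tilde F_1(x)&=F_1(y)+\Bigl(\frac{n}{24}-\frac12\Bigr)\log t^n,\\
\tilde F_g(x)&=(t^n)^{2g-2}F_g(y)-\delta_{g,2}\,\frac{\kappa^2}{2}\,t^n,\qquad g\geq2 .
\end{align*}
Formulas of this kind are already known, see~\cite{Bas18}. The first one agrees with Strachan's rule for the $G$-function under inversion~\cite[Lemma~9]{Str03}, which was obtained in the semi-simple case from the isomonodromic tau-function. In our computation the term $n/24$ comes from the shift, and the term $-1/2$ from the prefactor of the Gaussian.

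\begin{thebibliography}{99}

\bibitem{Bas18}
A.~Basalaev, \emph{$SL(2,\mathbb{C})$ group action on cohomological field theories}, Lett. Math. Phys. \textbf{108} (2018); arXiv:1405.6607.

\bibitem{Dub96}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in: Integrable systems and quantum groups, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348; arXiv:hep-th/9407018.

\bibitem{DSS13}
P.~Dunin-Barkowski, S.~Shadrin, L.~Spitz, \emph{Givental graphs and inversion symmetry}, Lett. Math. Phys. \textbf{103} (2013); arXiv:1201.4930.

\bibitem{Giv01}
A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{Giv04}
A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Aspects Math. \textbf{E36}, Vieweg, 2004, 91--112; arXiv:math/0305409.

\bibitem{Lee09}
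Y.-P.~Lee, \emph{Invariance of tautological equations II: Gromov--Witten theory}, J. Amer. Math. Soc. \textbf{22} (2009), 331--352.

\bibitem{LXZ12}
S.-Q.~Liu, D.~Xu, Y.~Zhang, \emph{The inversion symmetry of the WDVV equations and tau functions}, Physica D \textbf{241} (2012); arXiv:1012.5708.

\bibitem{Man99}
Yu.~I.~Manin, \emph{Frobenius manifolds, quantum cohomology, and moduli spaces}, Amer. Math. Soc. Colloq. Publ. \textbf{47}, 1999.

\bibitem{MR11}
T.~Milanov, Y.~Ruan, \emph{Gromov--Witten theory of elliptic orbifold $\mathbb{P}^1$ and quasi-modular forms}, arXiv:1106.2321.

\bibitem{Str03}
I.~A.~B.~Strachan, \emph{Symmetries and solutions of Getzler's equation for Coxeter and extended affine Weyl Frobenius manifolds}, Int. Math. Res. Not. (2003); arXiv:math-ph/0205012.

\bibitem{Wit91}
E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991), 243--310.

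\end{thebibliography}

\end{document}
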